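\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\red}{\mathrm{red}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\str}{str}

\title{Genus one mirror symmetry for moduli spaces of Higgs bundles}
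\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the genus one Gromov--Witten invariants, with fixed source curve, of the moduli spaces of $SL_n$ and $PGL_n$ Higgs bundles of degree prime to $n$. The formula holds in every rank and for maps of every degree. The generating series are combinations of logarithms of eta quotients, and $\tau\mapsto-1/\tau$ exchanges the series of the two Langlands dual spaces. This proves, for stable maps to the smooth moduli spaces and in all ranks, the enumerative mirror symmetry that Nesterov conjectured in prime rank.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Curves in Higgs moduli spaces}
Moduli spaces of Higgs bundles for Langlands dual groups are expected to be mirror to each other. For $SL_n$ and $PGL_n$ this is known at the level of Hodge numbers. Here we prove a corresponding statement for counts of elliptic curves. The two generating series are not equal, but they are related by a modular transformation.

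Let $C$ be a smooth projective complex curve of genus $g\ge2$, let $n\geq 2$, and let $\Lambda$ be a line bundle of degree $d$ prime to $n$. Let $M$ be the moduli space of stable traceless Higgs bundles of rank $n$ and determinant $\Lambda$. The group $\Gamma=\Pic^0(C)[n]$ acts on $M$ by tensor product, and the $PGL_n$ moduli space is the orbifold
\[
\hat M=[M/\Gamma].
\]
Hausel and Thaddeus \cite{HT} conjectured that the Hodge numbers of $M$ are the stringy Hodge numbers of $\hat M$, twisted by a gerbe. This was proved in \cite{GWZ} and \cite{MS}.

Nesterov \cite{N1} proposed an enumerative version. He related quasimaps from an elliptic curve $E$ to the Vafa--Witten theory of $C\times E$. From S-duality and the physical computations of \cite{MM}, he derived conjectural formulas for prime $n$ and a modular relation between the two groups. In \cite{N2} he computed the invariants of $M$ in odd degrees for $n=2$, and certain invariants for prime $n$. That method requires the degree of the map to be prime to $n$. In genus zero, Jiang and Tseng \cite{JT} showed that quantum multiplication by a divisor on $M$ is given by Lagrangian correspondences, as it is for symplectic resolutions \cite{BMO,MO}. They do not determine these correspondences.

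\subsection{Main results}
\subsubsection{The invariants}
A map $E\to\hat M$ determines a $\Gamma$-torsor on $E$, that is, a pair of monodromies $\gamma_1,\gamma_2\in\Gamma$. Let $N_w(\gamma_1,\gamma_2)$ be the reduced Gromov--Witten count, up to translation, of such maps of degree $w>0$ against the theta class (Definition~\ref{def:N}). The invariants of $M$ itself are the numbers $N_w(0,0)$.

Put $\zeta=e^{2\pi i/n}$ and $q=e^{2\pi i\tau/n}$. Let $\sigma_{-1}(k)=\sum_{j\mid k}1/j$, with $\sigma_{-1}(k)=0$ for $k\notin\Z$. A subgroup $L\subset(\Z/n)^2$ of order $n$ has generators $(r,b)$ and $(0,n/r)$ with $r\mid n$. Set
\begin{equation}\label{eq:Phi}
\tau_L=\frac{r(r\tau+b)}{n},\qquad
\Phi_L(\tau)=\sum_{k\ge1}\sigma_{-1}(k)\bigl(e^{2\pi ik\tau_L}-e^{2\pi ik\tau}\bigr).
\end{equation}
Up to an affine function of $\tau$, this is $\log\bigl(\eta(\tau)/\eta(\tau_L)\bigr)$. For $v=(v_1,v_2)\in(\Z/n)^2$ of order $n$, write $\Phi_v=\Phi_{\Z v}$ and
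\[
W_v(\gamma_1,\gamma_2)=\sum_{\xi\in\Gamma,\ v_1\xi=\gamma_1}\langle v_2\xi,\gamma_2\rangle,
\]
where $\langle\ ,\ \rangle$ is the Weil pairing.

\begin{theorem}[Genus one invariants]\label{thm:main}
For all $\gamma_1,\gamma_2\in\Gamma$,
\begin{equation}\label{eq:main}
\sum_{w>0}N_w(\gamma_1,\gamma_2)\,q^w=(2g-2)\,n^{2g-1}\sum_{v}\zeta^{v_2}\,W_v(\gamma_1,\gamma_2)\,\Phi_v(\tau),
\end{equation}
where $v$ runs over the elements of order $n$ in $(\Z/n)^2$. In particular the invariants do not depend on $d$. With $r=\gcd(n,w)$ and $\mu$ the M\"obius function,
\begin{equation}\label{eq:SL}
N_w(0,0)=(2g-2)\,n^{2g}\Bigl(\mu(r)\,r^{2g-1}\sigma_{-1}(w/r^2)-\mu(n)\,n^{2g-1}\sigma_{-1}(w/n)\Bigr).
\end{equation}
\end{theorem}

\subsubsection{Mirror symmetry}
Define $a\in\Z/n$ by $\zeta^{da}=\zeta^w\langle\gamma_1,\gamma_2\rangle$. This is the usual congruence between the instanton number and the flux of a $PGL_n$-bundle on $C\times E$. We take it as the definition of the degree $a$ of the Hausel--Thaddeus gerbe on the curve. For $e$ prime to $n$, the series of $M$ and $\hat M$ twisted by the $e$-th power of the gerbe are
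\[
F_{SL}^{d,e}=\sum_{w}\zeta^{ea}N_w(0,0)\,q^w,\qquad
F_{PGL}^{d,e}=\frac1{|\Gamma|}\sum_{w,\gamma_1,\gamma_2}\zeta^{ea}N_w(\gamma_1,\gamma_2)\,q^w .
\]

\begin{theorem}[Enumerative mirror symmetry]\label{thm:mirror}
For each of these series $F$ there is a unique constant $c$ such that $F'=\frac1{2\pi i}\frac{dF}{d\tau}+c$ is a modular form of weight $2$ and level $n$. For all $d,e$ prime to $n$,
\[
\bigl(F_{SL}^{d,e}\bigr)'(-1/\tau)=\tau^2\,\bigl(F_{PGL}^{e,-d}\bigr)'(\tau).
\]
\end{theorem}

This is the relation of \cite{N1} after a finite Fourier transform in $a$, with two differences of scope. First, \cite{N1} also includes the singular case $d=0$, which we do not treat. Second, it is stated for quasimaps, whose invariants differ from ours by wall-crossing terms. For $(n,d)=(2,1)$, deleting the terms $e^{2\pi ik\tau}$ from \eqref{eq:Phi} turns \eqref{eq:main} into exactly the four series predicted there. In Appendix~\ref{app:qm} we evaluate the wall-crossing term of $M$, which gives its quasimap invariants in prime rank and all degrees.

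\subsubsection{Endoscopic sectors}
Let $M^\gamma$ be the fixed locus of $\gamma\in\Gamma$. Two-pointed rational curves in $\hat M$ define a series of operators $Z^\gamma(\tau)$ on $H^*(M^\gamma)$. Its derivative is the reduced quantum multiplication by the theta class. It preserves the subspace
\[
\HH(\gamma,\kappa)\subset H^*(M^\gamma),\qquad \kappa\in\Gamma,
\]
on which $\Gamma$ acts by $\langle\kappa,\cdot\rangle$. Let $H_{\gamma,\kappa}\subset\Gamma$ be the subgroup generated by $\gamma$ and $\kappa$. Let $L(\gamma,\kappa)$ be the image of the homomorphism $(\langle\gamma,\cdot\rangle,\langle\kappa,\cdot\rangle)$, regarded as a subgroup of $(\Z/n)^2$ by means of $\zeta$. These two groups have the same order.

\begin{theorem}[Quantum multiplication on endoscopic sectors]\label{thm:scalar}
If $|H_{\gamma,\kappa}|=n$, then $Z^\gamma(\tau)$ acts on $\HH(\gamma,\kappa)$ by the scalar $(2g-2)\,n^2\,\Phi_{L(\gamma,\kappa)}(\tau)$.
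\end{theorem}

For prime $n$ this covers all the variant cohomology of $M$ and all twisted sectors of $\hat M$. Subgroups of order $n$ in $(\Z/n)^2$ are familiar in physics, where they label the massive vacua studied by Donagi and Witten \cite{DW}.

We prove Theorem~\ref{thm:scalar} first. By the endoscopic theorem of Maulik and Shen \cite{MS}, these sectors are detected on one Hitchin fibre, over an integral nodal spectral curve. There $Z^\gamma$ is a sum of correspondences which modify a sheaf at one node. Each of them is computed on a chain of $(-2)$-curves, and acts by a scalar on the $\kappa$-part. Theorem~\ref{thm:main} then requires no further geometry. The function $N_w$ is invariant under the mapping class group of $E$, and this determines the traces on all other sectors, including the $\Gamma$-invariant cohomology of $M$.

\subsection{Organization}
Section~\ref{sec:inv} defines the invariants and writes them as traces.

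Section~\ref{sec:endo} shows that an endoscopic sector injects into the cohomology of a fibre over a nodal curve.

Section~\ref{sec:local} describes the two-point cycle near this fibre.

Section~\ref{sec:action} computes its action and proves Theorem~\ref{thm:scalar}.

Section~\ref{sec:proof} deduces Theorems~\ref{thm:main} and~\ref{thm:mirror}. The appendices contain a localization computation and the comparison with quasimaps.

\section{The invariants}\label{sec:inv}

In this section we define the operators $Z^\gamma$ and the numbers $N_w$, and relate them by degenerating $E$.

\subsection{Notation and conventions}\label{sub:not}
Cohomology has complex coefficients, and groups act on it by pullback. The variety $M$ has a symplectic form $\omega$ and a projective Lagrangian fibration $h\colon M\to A$, the Hitchin map. The theta class is $\Theta=-c_1(\det R\Gamma(C,\mathcal E\otimes \mathcal W))$, where $\mathcal E$ is a universal bundle and $\mathcal W$ is a fixed bundle of rank $n$ with $\chi(\mathcal E\otimes\mathcal W)=0$. The group $\Gamma$ preserves $\omega$, $h$ and $\Theta$. Integrals are defined by localization for the $\C^*$ scaling the Higgs field. The varieties $M^\gamma$ are smooth and semiprojective, hence equivariantly formal.

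Identify $\Pic^0(C)$ with $H_1(C,\mathbb R/\Z)$. A torsion line bundle $\xi\in\Gamma$ gives a character $\xi(\cdot)$ of $H_1(C,\Z)$, and the Weil pairing is $\langle\xi,c/n\rangle=\xi(c)$. The character can be taken to be the holonomy or its inverse. We fix this choice in \S\ref{sub:charts}.

\subsection{The two-point operators}\label{sub:red}
Let a cyclic group of order $m$, with generator $\gamma$, act on a holomorphic symplectic manifold $(X,\omega)$, preserving $\omega$. Let $K(X)$ be the moduli stack of nonconstant equivariant stable maps $f\colon D\to X$ of the following kind. The curve $D$ is a connected admissible $\Z/m$-cover of a two-pointed curve of genus zero, and $\gamma$ acts on the tangent line at the first marking by $e^{2\pi i/m}$. Thus $D$ has genus zero, and both markings map to $X^\gamma$. These are twisted stable maps \cite{ACV,AGV}. The obstruction theory is the invariant part of $R\Gamma(D,f^*T_X)$.

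An invariant closed $2$-form $\omega'$ defines a cosection $\mathfrak c(\omega')$ of the obstruction sheaf. Its value at $f$ is Serre dual to
\[
\omega'(df,\cdot)\in H^0(D,f^*\Omega_X\otimes\omega_D).
\]
By Kiem and Li \cite{KL}, the intrinsic normal cone is supported in the kernel of every cosection. The cosection $\mathfrak c(\omega)$ is surjective, and $[K(X)]^\red$ is the intersection of the cone with the zero section of its kernel. Two facts follow from this definition.
\begin{itemize}
\item[(R1)] The reduced class depends only on the kernels of $\mathfrak c(\omega)$ at closed points.
\item[(R2)] It vanishes if a second cosection is surjective on the kernel of $\mathfrak c(\omega)$.
\end{itemize}
The second is the familiar second cosection argument, see for example \cite{Ob}. We regard these classes in Borel--Moore homology, where they are compatible with restriction to analytic open subsets. For $X=M$ we have $[K]^\vir=\hbar\,[K]^\red$ equivariantly, where $\hbar$ is the weight of the target of the cosection \cite[\S3.1]{JT}.

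\begin{definition}
The \emph{two-point cycle} is $Z^\gamma(X)=m\,(\ev_1\times\ev_2)_*[K(X)]^\red$. It is a class of dimension $\dim X^\gamma$ on $X^\gamma\times X^\gamma$.
\end{definition}

For $X=M$ and $\gamma\in\Gamma$ of order $m$, the degree of $f$ is $w=\frac1m\int_Df^*\Theta$. We allow $w$ to be rational, although only integers will contribute to our formulas. Let $Z_w^\gamma$ be the part of degree $w$, and put $Z^\gamma(\tau)=\sum_w Z^\gamma_wq^w$. The class $Z_w^\gamma$ lives on $M^\gamma\times_AM^\gamma$. It acts on $H^*(M^\gamma)$ by pullback from the second factor and pushforward to the first. This action preserves degrees, commutes with $\Gamma$, and commutes with restriction to open subsets of $A$.

\subsection{Genus one invariants as traces}
Let $\mathcal B$ be the moduli stack of one-pointed stable genus one curves with an admissible $\Gamma$-cover, unramified at the marking, and a lift of the marking. It is a smooth proper curve \cite{ACV}. Its fibre over $E\in\mathcal M_{1,1}$ is $\Gamma^2$ once a basis of $H_1(E,\Z)$ is chosen, and its connected components correspond to the orbits of $SL_2(\Z)$.

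Let $\mathcal M_w$ be the stack of genus one twisted stable maps to $\hat M$ of degree $w$, with one untwisted marking and a lift of it to the cover. It has maps $\ev\colon\mathcal M_w\to M$ and $\mathcal M_w\to\mathcal B$.

\begin{definition}\label{def:N}
For the point $b=(E,\gamma_1,\gamma_2)\colon\operatorname{Spec}\C\to\mathcal B$, put
\[
N_w(\gamma_1,\gamma_2)=\frac1{w\hbar}\int_{b^![\mathcal M_w]^\vir}\ev^*\Theta\ \in\mathbb Q .
\]
\end{definition}

Inserting $\Theta/w$ at the origin is the usual substitute for dividing by translations. The next statement is the modular invariance of orbifold theories \cite{V}, known as the trace axiom in \cite{JKK}. We orient the basis of $H_1(E,\Z)$ so that $\gamma_2$, rather than $-\gamma_2$, appears in it.

\begin{proposition}\label{pr:trace}
The function $N_w$ on $\Gamma^2$ is invariant under $SL_2(\Z)$, and
\begin{equation}\label{eq:trace}
N_w(\gamma_1,\gamma_2)=\str\bigl(\gamma_2^*Z_w^{\gamma_1}\mid H^*(M^{\gamma_1})\bigr)
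=\sum_{\kappa\in\Gamma}\langle\kappa,\gamma_2\rangle\,\str\bigl(Z_w^{\gamma_1}\mid\HH(\gamma_1,\kappa)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The integral depends only on the connected component of $b$, which gives the invariance.

Move $b$ to the boundary point where the first basis cycle is pinched. The cover there is induced from a connected cyclic cover of $\PP^1$ with monodromy $\gamma_1$, and the two branches are glued by $\gamma_2$. Apply the splitting axiom \cite[\S5.3]{AGV} to the open and closed substack of maps with this type of cover. It identifies $b^![\mathcal M_w]^\vir$ with the virtual class of three-pointed genus zero maps, intersected with the graph of $\gamma_2$ in $M^{\gamma_1}\times M^{\gamma_1}$. The lift of the marking rigidifies the cover, so there is no automorphism factor.

The three-pointed space is the universal curve $D$ over $K(M)$, and $\Theta$ has degree $mw$ on $D$, where $m$ is the order of $\gamma_1$. Hence the integral is $w\hbar$ times the supertrace of $\gamma_2^*Z_w^{\gamma_1}$ on equivariant cohomology. This is an endomorphism of degree zero of a free graded $\C[\hbar]$-module, so its supertrace can be computed at $\hbar=0$.
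\end{proof}

\section{Endoscopic sectors}\label{sec:endo}

The aim of this section is to reduce the study of $\HH(\gamma,\kappa)$ to a single Hitchin fibre when $|H_{\gamma,\kappa}|=n$.

\subsection{Abelian covers}
A subgroup $H\subset\Gamma$ defines a connected \'etale cover $\pi\colon C_H\to C$ with Galois group $G=\operatorname{Hom}(H,\C^*)$. Let
\[
V_H=\bigoplus_{\xi\in H\setminus0}H^0(C,K_C\otimes\xi),\qquad P_H=\ker\bigl(\Nm\colon\Pic^0(C_H)\to\Pic^0(C)\bigr).
\]
Thus $V_H$ is the space of $1$-forms of trace zero on $C_H$. On homology, $\Nm$ is $\pi_*$. Hence $\pi_0(P_H)=H_1(C,\Z)/\pi_*H_1(C_H,\Z)=G$; compare \cite{HP}.

Suppose $|H|=n$. Writing $[\,\cdot\,]\in G$ for the component, we have
\begin{equation}\label{eq:comp}
[\cO(\sigma P-P)]=\sigma,\qquad \xi([\pi^*\gamma'])=\langle\xi,\gamma'\rangle\qquad(P\in C_H,\ \xi\in H,\ \gamma'\in\Gamma).
\end{equation}
Indeed, a path from $P$ to $\sigma P$ projects to a loop with monodromy $\sigma$, and $\pi_*\pi^*(c/n)=c$. The characteristic polynomial is a finite map $\phi\colon V_H\to A$ whose fibres are the $G$-orbits.

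\subsection{Supports}
Let $\cK(\gamma,\kappa)$ be the $\kappa$-part of $Rh_*\C_{M^\gamma}$. Its cohomology is $\HH(\gamma,\kappa)$. We use two known results.

The first is the description of fixed loci \cite[\S7]{HT}, \cite[\S1]{MS}. Let $\gamma$ have order $m$, put $r=n/m$, and let $\pi'\colon C'\to C$ be the cyclic cover defined by $\gamma$. Let $\tilde M$ be the space of stable Higgs bundles $(\mathcal E,\theta)$ of rank $r$ on $C'$ with $\det\pi'_*\mathcal E=\Lambda$ and $\operatorname{tr}\pi'_*\theta=0$. Then $\pi'_*$ identifies $M^\gamma$ with $\tilde M/\operatorname{Gal}(C'/C)$.

The second is the theorem of Maulik and Shen \cite[Theorem 0.3]{MS}. For every curve of genus at least two, every coprime rank and degree, and every $\kappa$, the complex $\cK(0,\kappa)$ is isomorphic to a shift of an isotypic summand of $Rh_*\C_{M^\kappa}$.

\begin{proposition}\label{pr:supp}
Let $H=H_{\gamma,\kappa}$. If $|H|$ does not divide $n$, then $\cK(\gamma,\kappa)=0$. If $|H|=n$, then $\cK(\gamma,\kappa)$ is a direct summand of a finite sum of shifts of $\phi_*\C_{V_H}$.
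\end{proposition}

\begin{proof}
Let $M'\subset\tilde M$ be an $SL_r$ moduli space of $C'$, with Hitchin map $h'\colon M'\to A'$. Let $R$ be the kernel of $r\cdot\Nm\colon\Pic^0(C')\to\Pic^0(C)$. The map
\[
M'\times V_{\Z\gamma}\times R\to\tilde M,\qquad((\mathcal E,\theta),s,\mathcal L)\mapsto(\mathcal E\otimes \mathcal L,\theta+s),
\]
is the quotient by $\Gamma'=\Pic^0(C')[r]$. The action of $\Gamma$ lifts to translation on $R$. As in \eqref{eq:comp}, the induced map
\[
\Gamma\to\pi_0(R)=H_1(C,\Z)/r\pi'_*H_1(C',\Z)
\]
sends $c/n$ to $c$. So $H^*(R)_\kappa=0$ unless $r\kappa\in\Z\gamma$, that is, unless $|H|$ divides $n$.

The map $\Gamma'\to\pi_0(R)$ sends $c'/r$ to $\pi'_*c'$. Hence $\Gamma'$ acts on $H^*(R)_\kappa$ by pairing with $\pi'^*\kappa$. It follows that $\cK(\gamma,\kappa)$ is a summand of the direct image, under $A'\times V_{\Z\gamma}\to A$, of
\[
\bigl((Rh'_*\C)_{\kappa'}\boxtimes\C\bigr)\otimes H^*(R)_\kappa,\qquad\kappa'=\pm\pi'^*\kappa .
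\]
If $|H|=n$, then $\kappa'$ has order $r$ and defines the cover $C_H\to C'$. By the theorem of Maulik and Shen, $(Rh'_*\C)_{\kappa'}$ is a shift of a summand of $Rh'_*\C_{(M')^{\kappa'}}$. The fixed locus $(M')^{\kappa'}$ is a finite quotient of a space of rank one Higgs bundles on $C_H$. This space is the product of a compact variety and the space $V'$ of forms with zero trace to $C'$. Since $V'\times V_{\Z\gamma}=V_H$, the claim follows.
\end{proof}

\begin{corollary}\label{cor:stalk}
Let $|H|=n$, and let $V^\circ\subset V_H$ be a nonempty $G$-stable Zariski open set. Then $\HH(\gamma,\kappa)$ is the space of sections of the cohomology sheaves of $\cK(\gamma,\kappa)$ over $\phi(V^\circ)$. It injects into the stalk at each point of $\phi(V^\circ)$.
\end{corollary}

\begin{proof}
Both statements hold for $\phi_*\C_{V_H}$, and they pass to shifts, sums and summands.
\end{proof}

\subsection{The general spectral curve}
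From here to the end of Section~\ref{sec:action} we assume that $H=H_{\gamma,\kappa}$ has order $n$. The spectral curve of $\phi(s)$ is the image of the immersion $s\colon C_H\to T^*C$. Points $P$ and $\sigma P$ have the same image exactly when $s-\sigma^*s$ vanishes at $P$.

\begin{lemma}\label{lem:nodal}
For general $s\in V_H$ the spectral curve $\Sigma$ is integral and nodal, with normalization $C_H$. For each $\sigma\ne1$ there are $n(2g-2)$ ordered pairs $(P,\sigma P)$ lying over a node.
\end{lemma}

\begin{proof}
Since $\deg K_{C_H}=n(2g-2)$, it suffices to show that the forms $s-\sigma^*s$ have simple and pairwise disjoint zeros. The form $s-\sigma^*s$ ranges over the sum of the spaces $H^0(K_C\otimes\xi)$ with $\xi(\sigma)\ne1$. By Riemann--Roch, $p$ is a base point of $K_C\otimes\xi$ exactly when $\xi=\cO(p-y)$ for some $y\neq p$. It is a multiple base point exactly when $C$ is hyperelliptic, with involution $\jmath$, and $\xi=\cO(p-\jmath p)$.

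Suppose $p$ is a multiple base point for all $\xi$ with $\xi(\sigma)\neq1$. Then there is only one such $\xi$, so $n=2$ and $2p\sim2\jmath p$. This forces $p=\jmath p$ and $\xi=0$, which is absurd. By Bertini's theorem the zeros are simple.

Let $\sigma,\sigma'$ be distinct and nontrivial. For all but finitely many $P$, a common zero at $P$ imposes two independent conditions on $s$. It remains to see that it imposes at least one condition at every $P$. Otherwise $p=\pi(P)$ is a base point for all $\xi$ that are nontrivial on $\sigma$ or $\sigma'$. As $\sigma,\sigma'$ generate a group of order at least three, these $\xi$ include elements $\xi_1,-\xi_1,\xi_2,\xi_1+\xi_2$. The first two give $2p\sim y+y'$ with $y,y'\ne p$, so $C$ is hyperelliptic and $\jmath p=p$. Write $\xi_1,\xi_2,\xi_1+\xi_2$ as $\cO(p-y_i)$ for $i=1,2,3$. Then $p+y_3\sim y_1+y_2$, and these divisors are distinct. So $y_3=\jmath p=p$, a contradiction.
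\end{proof}

Let $V^\circ$ be the open set of such $s$. Fix $s\in V^\circ$ and put $o=\phi(s)\in A$. For each node $\nu$ of $\Sigma$, order its preimages as $P_\nu$ and $P'_\nu=\sigma_\nu P_\nu$. We write $\pi$ also for the projection of a spectral curve to $C$.

\section{The Hitchin fibration near a nodal curve}\label{sec:local}

In this section we cover a neighbourhood of $h^{-1}(o)$ by products of toric surfaces, and use these charts to write the two-point cycle as a sum over the nodes. The charts are a form of Mumford's construction \cite{Mu}.

\subsection{Toric charts}\label{sub:charts}
Let $\delta$ be the number of nodes, and let $U\subset A$ be a small polydisc around $o$. The points of $h^{-1}(U)$ are the torsion-free sheaves $F$ of rank one on the spectral curves with $\det\pi_*F=\Lambda$ \cite{BNR}. Near $\nu$, the family of curves is a neck $\{xy=t_\nu,\ |x|,|y|<1\}$, with $P_\nu$ on the $x$-axis.

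The functions $t_\nu$ are part of a coordinate system on $U$. Indeed, $T_oA\oplus H^0(K_C)=H^0(\Sigma,\omega_\Sigma)$, and the $dt_\nu$ are proportional to the residues at the nodes. The residues vanish on $H^0(K_C)$, and they are independent because $\Sigma$ is irreducible.

Let $\TT$ be the toric surface with open torus $\operatorname{Spec}\C[z^{\pm1},t^{\pm1}]$ and charts $\C^2$ with coordinates
\[
u_k=zt^{-k},\qquad v_k=z^{-1}t^{k+1}\qquad(k\in\Z).
\]
The fibre $t=0$ is an infinite chain of $(-2)$-curves $\ell_k$, where $\ell_k$ joins the origins $p_k$ and $p_{k+1}$ of two consecutive charts. The group $\C^*$ scales $z$ and preserves the symplectic form $du_k\wedge dv_k$.

Over the $k$-th chart, consider the sheaf on the neck $xy=t$ with generators $e_1,e_2$ and relations
\[
xe_2=u_ke_1,\qquad ye_1=v_ke_2 .
\]
This is a flat family of torsion-free sheaves of rank one, locally free except over $p_k$. Trivialize it on the two ends of the neck by $x^{-k-1}e_1$ and $y^ke_2$. These trivialized families agree on the overlaps of the charts. For $t\neq0$ the ratio of the two trivializations is the constant $z$.

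Do this at every node, and glue to the structure sheaf outside the necks. We obtain sheaves $\cF_\xi$ on the spectral curves, indexed by $\xi\in\TT^\delta\times_{\C^\delta}U$. If $\xi_\nu=p_k$, then $\cF_\xi$ is given near $\nu$ by $\cO(kP'_\nu-(k+1)P_\nu)$ on the normalization. So the step from $p_k$ to $p_{k+1}$ is the operation
\begin{equation}\label{eq:rho}
\rho_\nu=(\,\cdot\,)\otimes\cO(P'_\nu-P_\nu).
\end{equation}

For $z\in T=(\C^*)^\delta$, let $\mathcal L_z$ be the flat line bundle with constant transition $z_\nu$ at one end of each neck. Then $\cF_{z\xi}=\cF_\xi\otimes \mathcal L_z$. The norm of $\mathcal L_z$ is trivial, since each neck maps into a disc in $C$. Hence $T$ acts on $h^{-1}(U)$. Moreover $\det\pi_*\cF_\xi=\det\pi_*\cO$, first where all $t_\nu\ne0$, and then everywhere by continuity. The stabilizer of a sheaf in $T$ is the product of the factors for the nodes where it is not locally free.

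The local system $\pi^*\gamma$ is trivial outside the necks. So $\gamma$ acts as an element of $T$, with components $\gamma(\sigma_\nu)^{\pm1}$, where the sign depends only on conventions. We make the choice left open in \S\ref{sub:not} so that $\gamma$ acts on the tangent line to $\ell_k$ at $p_k$, in the $\nu$-th factor, by $\gamma(\sigma_\nu)$.

\begin{lemma}\label{lem:chart}
Every point of $h^{-1}(o)$ is in the image of a $T$-equivariant local isomorphism
\[
\Psi\colon X=\TT_\varepsilon^\delta\times Y\to h^{-1}(U),
\]
where $\TT_\varepsilon=\{|t|<\varepsilon\}$ and $Y$ is a polydisc. A map from a connected nodal curve of genus zero to $h^{-1}(o)$ lifts uniquely to $X$ once a lift of one point is given. Each line $\ell_k$ has $\Theta$-degree $n$.
\end{lemma}

\begin{proof}
Write the point as $\cF_\xi\otimes \mathcal L_0$ with $\mathcal L_0$ a line bundle on $\Sigma$. Then $\mathcal L_0\in M$. Choose a small submanifold $Y_0\subset M$ through $\mathcal L_0$, smooth over $U$ and complementary to the $T$-orbits in each fibre. On $\TT^\delta\times_{\C^\delta}Y_0$ put $\Psi(\xi,\mathcal L)=\cF_\xi\otimes \mathcal L$. By the choice of $Y_0$, this is a local isomorphism where $\cF_\xi$ is locally free. The complement of that locus has codimension two, so the Jacobian of $\Psi$ vanishes nowhere.

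It suffices to lift a map $f$ from $\PP^1$. Stratify $h^{-1}(o)$ by the set of nodes where the sheaf is locally free. Each stratum maps to a $P_H$-torsor, and the fibres are the $T$-orbits. So $f$ sends a Zariski open set into one orbit. Lift $f$ near the given point, and let $\xi'$ be the lift of a nearby general point. The map $\Psi$ is an isomorphism from $T\xi'$ to its image. Hence the lift extends to a Zariski open set. It extends to $\PP^1$, because the closure of $T\xi'$ is a product of projective lines.

Along $\ell_k$ the sheaves are the kernels of the tautological surjection $F'\boxtimes\cO_{\PP^1}\to\cO_\nu\boxtimes\cO_{\PP^1}(1)$, for a fixed sheaf $F'$ on the normalization at $\nu$. So $\Theta\cdot\ell_k=\operatorname{rk}\mathcal W=n$.
\end{proof}

\subsection{The two-point cycle}
Put $Q=q^n$ and $\alpha_{k,j}=\ell_k+\dots+\ell_{k+j-1}$. Give an equivariant map to $\TT$ of class $m\lambda\alpha_{k,j}$ the weight $Q^{j\lambda}$, in accordance with Lemma~\ref{lem:chart}. Below, $\lambda$ is a positive rational number, congruences are modulo $\Z$, and the sums also run over $k\in\Z$ and $j\ge1$.

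\begin{proposition}\label{pr:toric}
Let $\Z/m$ act on $\TT$ through $\C^*$, with $\gamma$ acting on the tangent line to $\ell_k$ at $p_k$ by $e^{2\pi ix}$. If $x\in\Z$, then
\[
Z^\gamma(\TT)=\sum_{\lambda\equiv0}\frac{Q^{j\lambda}}\lambda\,\alpha_{k,j}\times\alpha_{k,j}.
\]
If $x\notin\Z$, then
\[
Z^\gamma(\TT)=\sum_{\lambda\equiv x}\frac{Q^{j\lambda}}\lambda(p_k,p_{k+j})+\sum_{\lambda\equiv-x}\frac{Q^{j\lambda}}\lambda(p_k,p_{k-j})-2\sum_{\lambda\equiv0}\frac{Q^{j\lambda}}\lambda(p_k,p_k).
\]
\end{proposition}

\begin{proof}
See Appendix~\ref{app:toric}.
\end{proof}

\begin{proposition}\label{pr:cycle}
In each degree, after shrinking $U$, we have $Z^\gamma(\tau)=\sum_\nu Z_\nu$ over $U$. In every chart $X$, the cycle $Z_\nu$ is given by $Z^\gamma(\TT)$ in the $\nu$-th factor and by the diagonal of the fixed locus in the other factors.
\end{proposition}

Precisely, the pullback of $Z_\nu$ under $\Psi\times\mathrm{id}$ is the image of this cycle under $\mathrm{id}\times\Psi$.

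\begin{proof}
Consider the map $K(X)\to K(M)\times_{\ev_1,M^\gamma}X^\gamma$. It is \'etale and identifies the obstruction theories. Lifts are unique by Lemma~\ref{lem:chart}, so the lift of an equivariant map is equivariant. Hence our map is bijective on objects and automorphisms over $o$. In each degree both sides are proper over $X^\gamma$, so it is an isomorphism near the fibre over $o$. It is therefore enough to compute the reduced class of $K(X)$ for the form $\Psi^*\omega$. The evaluation images have dimension at most $\dim M^\gamma$, so these local computations determine the cycle.

Let $\partial_\nu$ be the vector field generating the $\nu$-th factor of $T$. It is tangent to the Lagrangian fibres of $h$, so $\omega(\partial_\nu,\cdot)=h^*\beta_\nu$ for a nowhere vanishing $1$-form $\beta_\nu$ on $U$. At a sheaf which fails to be locally free at $\nu$ only, $\partial_\nu$ vanishes and the image of $dh$ is the tangent space to $\{t_\nu=0\}$. Hence $\beta_\nu=c_\nu\,dt_\nu$ along $\{t_\nu=0\}$, with $c_\nu\neq0$. For the standard form $\omega_\nu$ of the $\nu$-th factor we have $\omega_\nu(\partial_\nu,\cdot)=dt_\nu$.

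Let $f\in K(X)$, and let $I$ be the set of factors in which $f$ is nonconstant. Then $t_\nu=0$ on $f$ for $\nu\in I$. At a general point of each component, $df$ is a combination of the $\partial_\nu$ with $\nu\in I$. Therefore
\[
\mathfrak c(\Psi^*\omega)=\sum_{\nu\in I}c_\nu\,\mathfrak c(\omega_\nu)\qquad\text{at }f .
\]
The cosections on the right are linearly independent, since they are dual to nonzero sections of different summands of $f^*\Omega_X\otimes\omega_D$. By (R2), the components with $|I|\ge2$ contribute zero. The components with $I=\{\nu\}$ form the product of $K(\TT)$ with the fixed locus in the other factors. Those factors are unobstructed, as $H^1(D,\cO)=0$. By (R1) the reduced class is that of $K(\TT)$.
\end{proof}

\section{Action on the endoscopic sectors}\label{sec:action}

We now compute the action of the cycles $Z_\nu$ on the stalk of $\cK(\gamma,\kappa)$ at $o$. We then find the Euler characteristic of $\HH(\gamma,\kappa)$.

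\subsection{Modification at a node}
Let $S$ be the set of nodes with $\gamma(\sigma_\nu)=1$. Over $U$, the locus $M^\gamma$ consists of the sheaves which fail to be locally free at every node outside $S$. Let $J=M^\gamma\cap h^{-1}(o)$, so that the stalk is $H^*(J)_\kappa$.

The group of line bundles on $\Sigma$ with trivial norm is an extension of $P_H$ by a torus, so its group of components is $G$. It acts on $J$ and on the fibres over $o$ of the spaces below, and $\Gamma$ acts through it. By \eqref{eq:comp}, the $\kappa$-part of the cohomology is the part on which $G$ acts by $\kappa$. In particular the operation \eqref{eq:rho} acts there by $\kappa(\sigma_\nu)$. Put
\[
\psi(x,y)=\sum_{j\ge1}\ \sum_{\lambda>0,\ \lambda\equiv x}\frac{e^{2\pi ijy}}{\lambda}\,Q^{j\lambda}.
\]

\begin{lemma}\label{lem:node}
Let $\gamma(\sigma_\nu)=e^{2\pi ix}$ and $\kappa(\sigma_\nu)=e^{2\pi iy}$. Then $Z_\nu$ acts on $H^*(J)_\kappa$ by the scalar
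\[
\psi(x,y)+\psi(-x,-y)-2\psi(0,0).
\]
\end{lemma}

\begin{proof}
If $\nu\notin S$, the cycle $\sum_k(p_k,p_{k+j})$ is the graph of $\rho_\nu^j$. The claim is then immediate from Proposition~\ref{pr:toric}.

Let $\nu\in S$. Since $\sigma_\nu\ne1$ and $\gamma,\kappa$ generate $H$, the number $\epsilon=\kappa(\sigma_\nu)$ is not $1$. Over $\{t_\nu=0\}$, normalize the curves at $\nu$. Let $B$ be the manifold of torsion-free sheaves $F'$ of rank one on these curves which fail to be locally free at every node outside $S$, and which have $\det\pi_*F'=\Lambda(\pi(\nu))$. Let $\varpi\colon\mathsf D\to B$ be the $\PP^1$-bundle of subsheaves $F\subset F'$ of colength one at $\nu$. The map $\iota\colon\mathsf D\to M^\gamma$ which remembers $F$ is the normalization of the divisor $t_\nu=0$. It glues the two sections $F'(-P_\nu)$ and $F'(-P'_\nu)$ by means of $\rho_\nu$ \cite{OS}. In a chart, the fibres of $\varpi$ are the lines $\ell_k$.

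Define $\mathsf e=\iota_*\varpi^*$ and $\mathsf f=\varpi_*\iota^*$, and write $\rho$ for $\rho_\nu^*$. The cycle $\sum_k\alpha_{k,j}\times\alpha_{k,j}$ acts by
\begin{equation}\label{eq:ef}
\mathsf e\,(1+\rho+\dots+\rho^{j-1})(1+\rho^{-1}+\dots+\rho^{1-j})\,\mathsf f .
\end{equation}
The normal bundle of $\iota$ has degree $-2$ on the fibres of $\varpi$, and the two branches along the double locus are transverse. The self-intersection formula gives
\[
\mathsf f\,\mathsf e=\rho-2+\rho^{-1}.
\]

Now pass to the fibres over $o$. The gluing gives a long exact sequence
\[
\cdots\to H^*(J)\xrightarrow{\ \iota^*\ }H^*(\mathsf D_o)\to H^*(B_o)\to\cdots,
\]
whose second map restricts to $1-\rho$ on $\varpi^*H^*(B_o)$. On $\kappa$-parts this is the nonzero scalar $1-\epsilon$. So $\iota^*$ identifies $H^*(J)_\kappa$ with a complement of $\varpi^*H^*(B_o)_\kappa$, and
\begin{equation}\label{eq:f}
\mathsf f\colon H^*(J)_\kappa\to H^{*-2}(B_o)_\kappa\quad\text{is an isomorphism.}
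\end{equation}
It follows that $\mathsf e\,\mathsf f=\epsilon-2+\epsilon^{-1}$ on $H^*(J)_\kappa$. Hence \eqref{eq:ef} acts by $\epsilon^j-2+\epsilon^{-j}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
By Corollary~\ref{cor:stalk} we may compute on $H^*(J)_\kappa$. The map $\sigma\mapsto(\gamma(\sigma),\kappa(\sigma))$ identifies $G$ with $L=L(\gamma,\kappa)$. By Proposition~\ref{pr:cycle} and Lemmas~\ref{lem:nodal} and~\ref{lem:node}, the operator $Z^\gamma(\tau)$ is the scalar
\[
n(2g-2)\sum_{(x,y)\in L}\bigl(\psi(x/n,y/n)-\psi(0,0)\bigr).
\]
Let $(r,b)$ and $(0,n/r)$ generate $L$. In the first sum we have $\lambda=ru/n$ with $u\ge1$, and $y$ runs over the $r$ residues congruent to $ub$ modulo $n/r$. The sum over $y$ forces $j=rj'$. Thus
\[
\sum_{(x,y)\in L}\psi(x/n,y/n)=\sum_{j',u\ge1}\frac nu\,e^{2\pi ij'u\tau_L}=n\sum_{k\ge1}\sigma_{-1}(k)\,e^{2\pi ik\tau_L}.
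\]
Since $\psi(0,0)=\sum_k\sigma_{-1}(k)Q^k$, the theorem follows.
\end{proof}

\subsection{The Euler characteristic}
\begin{proposition}\label{pr:euler}
If $|H_{\gamma,\kappa}|=n$, then
\[
\chi\bigl(\HH(\gamma,\kappa)\bigr)=n^{2g-3}\sum_{v\,:\ \Z v=L(\gamma,\kappa)}\zeta^{v_2}.
\]
In particular it vanishes unless $L(\gamma,\kappa)$ is cyclic.
\end{proposition}

\begin{proof}
Apply the argument for \eqref{eq:f} to the nodes of $S$ in turn. We get $H^*(J)_\kappa\cong H^{*-2|S|}(\mathsf R)_\kappa$, where $\mathsf R$ is the $P_H$-torsor of line bundles $\mathcal L$ on $C_H$ with
\[
\det\pi_*\mathcal L=\Lambda\Bigl(\sum_{\nu\in S}\pi(\nu)\Bigr).
\]
The isomorphism is pullback to a $(\PP^1)^S$-bundle followed by integration along its fibres. So it does not depend on any ordering of the nodes or branches. The line bundle on the right is independent of $s$, because $V^\circ$ has no nonconstant map to an abelian variety. Corollary~\ref{cor:stalk} now gives
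\[
\HH(\gamma,\kappa)\cong H^{*-2|S|}(\mathsf R)_\kappa^G,
\]
where $G$ acts through its action on $C_H$.

By Lemma~\ref{lem:nodal}, $|S|$ is a multiple of $n(g-1)$. Hence $\deg\mathcal L\equiv d$ modulo $n$, and by \eqref{eq:comp} the Galois element $\sigma$ translates $\pi_0(\mathsf R)$ by $\sigma^{d}$. Let $P_H^0$ be the identity component. The Euler characteristic is then
\[
\frac1n\sum_{\sigma\in G}\kappa(\sigma)^{d}\det\bigl(1-\sigma\mid H^1(P_H^0)\bigr).
\]
Each nontrivial character of $G$ occurs $2g-2$ times in $H^1(P_H^0)$, and the trivial character does not occur. So the determinant is $n^{2g-2}$ if $\sigma$ generates $G$, and $0$ otherwise. Finally, $\sigma\mapsto\sigma^d$ permutes the generators.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We now know the supertrace of $Z^\gamma$ on $\HH(\gamma,\kappa)$ whenever $n$ divides $|H_{\gamma,\kappa}|$. In this section we show that modular invariance determines all the others.

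\subsection{A uniqueness lemma}
For a function $\varphi$ on $\Gamma^2$, define $\hat\varphi$ by
\[
\varphi(\gamma,\gamma')=\sum_{\kappa\in\Gamma}\langle\kappa,\gamma'\rangle\,\hat\varphi(\gamma,\kappa).
\]

\begin{lemma}\label{lem:unique}
Suppose that $\varphi$ is invariant under $SL_2(\Z)$, and that $\hat\varphi(\gamma,\kappa)=0$ whenever $n$ divides $|H_{\gamma,\kappa}|$. Then $\varphi=0$.
\end{lemma}

\begin{proof}
Otherwise choose $(\gamma,\gamma')$ in the support of $\varphi$ so that the exponent $m$ of $H_{\gamma,\gamma'}$ is maximal. After applying an element of $SL_2(\Z)$, we may assume that $\gamma$ has order $m$. By maximality, $\varphi(\gamma,\cdot)$ is supported on $\Gamma[m]$. So $\hat\varphi(\gamma,\kappa)$ depends only on $\kappa$ modulo $m\Gamma$.

Fix $\kappa$. The group $\Gamma$ is free of rank $2g\ge4$ over $\Z/n$, and $\gamma,\kappa$ lie in a free summand of rank two. Choose $\kappa_0\in m\Gamma$ of order $n/m$ in a complement. The order of $\kappa+\kappa_0$ modulo $\gamma$ is divisible by $n/m$, so $n$ divides $|H_{\gamma,\kappa+\kappa_0}|$. Hence $\hat\varphi(\gamma,\kappa)=\hat\varphi(\gamma,\kappa+\kappa_0)=0$. Thus $\varphi(\gamma,\cdot)=0$, a contradiction.
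\end{proof}

\subsection{The closed formula}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: Invariance.}
Since $v_2$ is invertible on $\Gamma[v_1]$, the sum $W_v(\gamma_1,\gamma_2)$ vanishes unless $\gamma_i=v_1\xi_i$ for some $\xi_1,\xi_2$. In that case it equals $|\Gamma[v_1]|\,\langle\xi_1,\xi_2\rangle^{v_1v_2}$. So the right side of \eqref{eq:main} is invariant under $SL_2(\Z)$. The left side is invariant by Proposition~\ref{pr:trace}.

\emph{Step 2: Fourier transforms.}
The function $\hat W_v$ is the indicator of $\Gamma v=\{(v_1\xi,v_2\xi)\}$. By \eqref{eq:trace}, formula \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:hat}
\hat N(\gamma,\kappa;\tau):=\str\bigl(Z^\gamma(\tau)\mid\HH(\gamma,\kappa)\bigr)=(2g-2)\,n^{2g-1}\sum_{v\,:\,(\gamma,\kappa)\in\Gamma v}\zeta^{v_2}\,\Phi_v(\tau).
\end{equation}
The condition $(\gamma,\kappa)\in\Gamma v$ means that $L(\gamma,\kappa)\subset\Z v$. If $|H_{\gamma,\kappa}|>n$, the sum is empty, and the left side vanishes by Proposition~\ref{pr:supp}. If $|H_{\gamma,\kappa}|=n$, the two sides agree by Theorem~\ref{thm:scalar} and Proposition~\ref{pr:euler}. Lemma~\ref{lem:unique}, applied to each coefficient of the difference, proves \eqref{eq:main} and \eqref{eq:hat} in general.

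\emph{Step 3: The case $\gamma_1=\gamma_2=0$.}
Group the vectors $v$ by $r=\gcd(v_1,n)$, so that $W_v(0,0)=r^{2g}$. Write $v_1=ru^{-1}$ with $u\in(\Z/(n/r))^\times$. The residue $v_2$ is prime to $r$, and $e^{2\pi ik\tau_{\Z v}}=q^{r^2k}\zeta^{rkuv_2}$. By M\"obius inversion,
\[
\sum_{u}\sum_{v_2}\zeta^{v_2(1+rku)}=\sum_u\ \sum_{t\mid r,\ (n/t)\mid 1+rku}\mu(t)\,\frac nt .
\]
As $1+rku$ is prime to $r$, only $t=r$ can occur. So the sum is $\mu(r)\,n/r$ if $rk$ is prime to $n/r$, and $0$ otherwise. For $w=r^2k>0$ this condition says that $r=\gcd(n,w)$, which gives the first term of \eqref{eq:SL}. For $k=0$ it says that $r=n$, so
\begin{equation}\label{eq:mu}
\sum_v\zeta^{v_2}W_v(0,0)=\mu(n)\,n^{2g}.
\end{equation}
This gives the second term.
\end{proof}

\begin{remark}\label{rem:chi}
By the Lefschetz formula, $\chi(M^{\gamma_1}\cap M^{\gamma_2})$ has Fourier transform $\chi(\HH(\gamma,\kappa))$. The same argument shows that it equals $n^{2g-3}\sum_v\zeta^{v_2}W_v(\gamma_1,\gamma_2)$. By \eqref{eq:mu} we recover the known value $\chi(M)=\mu(n)n^{4g-3}$ \cite{Me}.
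\end{remark}

\subsection{Mirror symmetry}
\begin{proof}[Proof of Theorem~\ref{thm:mirror}]
Let $\Omega(\tau)=\Z+\Z\tau$ and $\Omega_v(\tau)=\Omega(\tau)+\Z\,(v_1\tau+v_2)/n$. Then $\Omega_v(\tau)=r^{-1}(\Z+\Z\tau_{\Z v})$, where $r=\gcd(v_1,n)$. So $24\,\Phi_v$ differs from $\log\bigl(\Delta(\Omega)/\Delta(\Omega_v)\bigr)$ by an affine function of $\tau$, where $\Delta$ is the discriminant of a lattice. This ratio is a modular unit of level $n$. Hence $\Phi_v'$ exists, and it is unique because a nonzero constant is not modular of weight $2$. Since $\tau\,\Omega_v(-1/\tau)=\Omega_{(v_2,-v_1)}(\tau)$, we have
\begin{equation}\label{eq:S}
\Phi'_v(-1/\tau)=\tau^2\,\Phi'_{(v_2,-v_1)}(\tau).
\end{equation}

Choose $\beta\in\Z$ with $\beta d\equiv e$ modulo $n$, and put
\[
F^{d,e}(\gamma,\kappa;\tau)=\hat N(\gamma,\kappa-\beta\gamma;\tau+\beta).
\]
We have $\zeta^{ea}=\zeta^{\beta w}\langle\beta\gamma_1,\gamma_2\rangle$. So \eqref{eq:trace} gives
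\[
F^{d,e}_{SL}=\sum_\kappa F^{d,e}(0,\kappa),\qquad F^{d,e}_{PGL}=\sum_\gamma F^{d,e}(\gamma,0).
\]
By \eqref{eq:Phi}, $\Phi_v(\tau+\beta)=\Phi_{(v_1,v_2+\beta v_1)}(\tau)$. Substitute this in \eqref{eq:hat}, and rescale $v$ by the unit $d$. We obtain
\[
F^{d,e}(\gamma,\kappa;\tau)=(2g-2)\,n^{2g-1}\sum_{v\,:\,(\gamma,\kappa)\in\Gamma v}\zeta^{dv_2-ev_1}\,\Phi_v(\tau).
\]
Now \eqref{eq:S} gives the identity sector by sector:
\[
\bigl(F^{d,e}\bigr)'(\gamma,\kappa;-1/\tau)=\tau^2\,\bigl(F^{e,-d}\bigr)'(\kappa,-\gamma;\tau).
\]
Set $\gamma=0$ and sum over $\kappa$.
\end{proof}

\appendix

\section{The toric surface via equivariant localization}\label{app:toric}

We prove Proposition~\ref{pr:toric}. The first step is the deformation argument of \cite{BKL,BMO}, applied equivariantly.

A curve class is supported in finitely many consecutive charts of $\TT$. These form the minimal resolution of a singularity $xy=t^{N}$. Deform it to the simultaneous resolution of $xy=\prod_i(t-a_i)$. The group $\C^*$ acts on this family, and $p_i$ extends to a fixed section over $t=a_i$. The period of the symplectic form on $\ell_i$ is proportional to $a_{i+1}-a_i$. The reduced class is deformation invariant along the hyperplane where the period of the curve class vanishes. At a general point of this hyperplane there is no compact curve, unless the class is a multiple of some $\alpha_{k,j}$. In that case there is a single $(-2)$-curve, joining $p_k$ to $p_{k+j}$. So we may replace $\TT$ by $T^*\PP^1$, with these two fixed points.

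If $x\in\Z$, the group acts trivially, and $K$ has degree $1/m$ over the ordinary space of stable maps. The multiple cover formula gives $\lambda^{-1}[\PP^1\times\PP^1]$ in degree $\lambda$, as in \cite{BMO}.

Let $x\notin\Z$. The stack $K$ is smooth, because $H^1(D,f^*T_{\PP^1})=0$. Let a two-dimensional torus act with tangent weights $\pm t$ on $\PP^1$, and with weight $\hbar$ on the determinant of the tangent bundle of the surface. The obstruction bundle is $H^1(D,f^*\mathsf N)^\gamma$, where $\mathsf N=\Omega_{\PP^1}\otimes\hbar$ is the normal bundle. The degree of the reduced class is the coefficient of $\hbar$ in the integral of its Euler class.

On a fixed locus, each $\gamma$-orbit of noncontracted components gives a quotient line of the obstruction bundle of weight $\hbar$, dual to $df$. The normal weights do not involve $\hbar$. So only fixed loci with one such orbit contribute. There are two types. In both, $t$ denotes the tangent weight at the image $p$ of the first marking.

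\emph{Distinct endpoints.} Here $D=\PP^1$ and $f(z)=z^{m\lambda}$. Equivariance means that $\lambda\equiv x$ if $p=p_k$, and $\lambda\equiv-x$ if $p=p_{k+j}$. The tangent weights of $K$ are $lt/\lambda$ for integers $0<|l|<\lambda$. The obstruction weights are $\hbar+lt/\lambda$ for $|l|<\lambda$. The ratio of the Euler classes is $\hbar+O(\hbar^2)$. There are $m\lambda$ automorphisms, so the contribution to $Z^\gamma$ is $1/\lambda$.

\emph{Equal endpoints.} Here both markings lie on a component contracted to $p$. It carries $m$ tails, permuted by $\gamma$, each a totally ramified cover of integer degree $\lambda$. Since $\gamma$ has no fixed tangent vector at $p$, an invariant section is a section on one tail which vanishes at the node. The deformations of the map have weights $lt/\lambda$ for $-\lambda\le l<\lambda$. From these we remove the weights $0$ and $-t/\lambda$ of the automorphisms of the tail, and we add the weight $t/\lambda$ of the smoothing of the node. The obstruction weights are $\hbar+lt/\lambda$ for $-\lambda\le l<\lambda$. The ratio is $-\hbar+O(\hbar^2)$. There are again $m\lambda$ automorphisms, so the contribution is $-1/\lambda$.

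For given $j$, the point $p_k$ is an endpoint of two classes, $\alpha_{k,j}$ and $\alpha_{k-j,j}$. Adding the contributions proves the proposition.\qed

\section{Quasimap invariants}\label{app:qm}

Nothing above depends on this appendix. Let $n$ be prime, and let $\mathsf{QM}_w$ be the count of quasimaps from $E$ to $M$ up to translation, as defined in \cite{N1}. Let $\mathcal V_w$ be the space of quasimaps from $\PP^1$ to $M$ of degree $w$ without a base point at $\infty$. Let $\C^*$ act on $\PP^1$ with tangent weight $z$ at $0$. For dimension reasons,
\[
\ev_{\infty*}[\mathcal V_w]^\red=c_wz^{-1}+O(z^{-2}),\qquad c_w\in\mathbb Q .
\]
Thus $\hbar c_w$ is the coefficient of $q^wz^{-1}$ in the $I$-function. We use Nesterov's genus one wall-crossing formula \cite{N1} in the form
\begin{equation}\label{eq:wall}
\mathsf{QM}_w=N_w(0,0)+c_w\,\chi(M);
\end{equation}
compare \cite[Theorem 1.1]{Ob} for K3 surfaces.

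\begin{lemma}
We have $c_w=(2g-2)\,n^2\,\sigma_{-1}(w/n)$.
\end{lemma}

\begin{proof}
The number $c_w$ can be computed on any fibre of $\ev_\infty$. Take the fibre over a line bundle $\mathcal L$ on a smooth spectral curve $\Sigma$. A quasimap in it is a sheaf $F$ on $T^*C\times\PP^1$, flat over $\PP^1$. It is therefore torsion-free of rank one on $\Sigma\times\PP^1$. Up to a line bundle from $\PP^1$, it is the product of $\mathcal L$ with the ideal sheaf of a subscheme of $\Sigma\times\C$ of length $k=w/n$.

The fibre is thus $\operatorname{Hilb}^k(\Sigma\times\C)$. Its tangent space is $\operatorname{Ext}^1(F,F(-\infty))$, because the twisted normal bundle $K_\Sigma\boxtimes\cO(-1)$ has no sections. By Serre duality, the obstruction spaces $\operatorname{Ext}^2(F,F(-\infty))$ form the bundle $\Omega_{\operatorname{Hilb}}\otimes e^z$. The reduced class is its Chern class $c_{2k-1}$. The formula of Carlsson and Okounkov \cite{CO} for the Euler class of a twisted tangent bundle gives
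\[
\sum_kQ^k\int_{\operatorname{Hilb}^k}e\bigl(\Omega_{\operatorname{Hilb}}\otimes e^{z+\varepsilon}\bigr)=\prod_{j\geq1}(1-Q^j)^{-\int_{\Sigma\times\C}e(\Omega\otimes e^{z+\varepsilon})}=\prod_{j\geq1}(1-Q^j)^{\chi(\Sigma)\varepsilon/z}.
\]
Take the coefficient of $\varepsilon$, and use $\chi(\Sigma)=-n^2(2g-2)$.
\end{proof}

By Remark~\ref{rem:chi}, the last term of \eqref{eq:wall} cancels the second term of \eqref{eq:SL}. Hence
\[
\mathsf{QM}_w=\begin{cases}(2g-2)\,n^{2g}\,\sigma_{-1}(w),&n\nmid w,\\[2pt]-(2g-2)\,n^{4g-1}\,\sigma_{-1}(w/n^2),&n\mid w.\end{cases}
\]
For $n=2$ the first line is the result of \cite{N2}. The second says that the series of even degrees is $(2g-2)\,2^{4g-1}\log\prod_k(1-q^{4k})$, as conjectured in \cite{N1}.

\begin{thebibliography}{GWZ}
\bibitem[ACV]{ACV} D. Abramovich, A. Corti, A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003).
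\bibitem[AGV]{AGV} D. Abramovich, T. Graber, A. Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. 130 (2008).
\bibitem[BNR]{BNR} A. Beauville, M. S. Narasimhan, S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989).
\bibitem[BMO]{BMO} A. Braverman, D. Maulik, A. Okounkov, \emph{Quantum cohomology of the Springer resolution}, Adv. Math. 227 (2011).
\bibitem[BKL]{BKL} J. Bryan, S. Katz, N. C. Leung, \emph{Multiple covers and the integrality conjecture for rational curves in Calabi--Yau threefolds}, J. Algebraic Geom. 10 (2001).
\bibitem[CO]{CO} E. Carlsson, A. Okounkov, \emph{Exts and vertex operators}, Duke Math. J. 161 (2012).
\bibitem[DW]{DW} R. Donagi, E. Witten, \emph{Supersymmetric Yang--Mills theory and integrable systems}, Nuclear Phys. B 460 (1996).
\bibitem[GWZ]{GWZ} M. Groechenig, D. Wyss, P. Ziegler, \emph{Mirror symmetry for moduli spaces of Higgs bundles via $p$-adic integration}, Invent. Math. 221 (2020).
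\bibitem[HP]{HP} T. Hausel, C. Pauly, \emph{Prym varieties of spectral covers}, Geom. Topol. 16 (2012).
\bibitem[HT]{HT} T. Hausel, M. Thaddeus, \emph{Mirror symmetry, Langlands duality, and the Hitchin system}, Invent. Math. 153 (2003).
\bibitem[JKK]{JKK} T. Jarvis, R. Kaufmann, T. Kimura, \emph{Pointed admissible $G$-covers and $G$-equivariant cohomological field theories}, Compos. Math. 141 (2005).
\bibitem[JT]{JT} Y. Jiang, H.-H. Tseng, \emph{Quantum cohomology, Hitchin systems, and Fourier--Mukai comparison}, arXiv:2610.03520.
\bibitem[KL]{KL} Y.-H. Kiem, J. Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. 26 (2013).
\bibitem[MM]{MM} J. Manschot, G. W. Moore, \emph{Topological correlators of $SU(2)$, $\mathcal N=2^*$ on four-manifolds}, arXiv:2104.06492.
\bibitem[MO]{MO} D. Maulik, A. Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019).
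\bibitem[MS]{MS} D. Maulik, J. Shen, \emph{Endoscopic decompositions and the Hausel--Thaddeus conjecture}, Forum Math. Pi 9 (2021); arXiv:2008.08520.
\bibitem[Me]{Me} M. Mereb, \emph{On the $E$-polynomials of a family of $SL_n$-character varieties}, Math. Ann. 363 (2015).
\bibitem[Mu]{Mu} D. Mumford, \emph{An analytic construction of degenerating abelian varieties over complete rings}, Compositio Math. 24 (1972).
\bibitem[N1]{N1} D. Nesterov, \emph{Enumerative mirror symmetry for moduli spaces of Higgs bundles and S-duality}, arXiv:2302.08379.
\bibitem[N2]{N2} D. Nesterov, \emph{On quasimap invariants of moduli spaces of Higgs bundles}, Moduli 1 (2024), e6; arXiv:2306.15624.
\bibitem[Ob]{Ob} G. Oberdieck, \emph{Multiple cover formulas for K3 geometries, wall-crossing, and Quot schemes}, arXiv:2111.11239.
\bibitem[OS]{OS} T. Oda, C. S. Seshadri, \emph{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. 253 (1979).
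\bibitem[V]{V} C. Vafa, \emph{Modular invariance and discrete torsion on orbifolds}, Nuclear Phys. B 273 (1986).
\end{thebibliography}
\end{document}
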